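\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[Th]{Assumption}
\newtheorem{rk}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[A submartingale proof of convergence rates]
{A submartingale proof of the convergence rates of space-time
approximations for stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gy\"ongy and Millet estimated the error of space discretizations, and of
implicit and explicit space-time discretizations, of stochastic evolution
equations under strong monotonicity, Lipschitz and consistency conditions.
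We derive their three estimates from one observation: if the dissipated
energy is added back to the squared norm of the error, the square root of
the sum is a submartingale. Doob's inequality then gives the whole estimate
at once, without Gronwall's lemma or Davis' inequality. The implicit and
the explicit scheme become two cases of the same recursion. For the
explicit scheme the proof works under a weaker stability condition, which
is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{normal triple} $V\hookrightarrow H\hookrightarrow V^*$
consists of a separable reflexive Banach space $V$, densely embedded in a
Hilbert space $H\equiv H^*$ with $|v|_H\le\|v\|_V$, and of the dual space
$V^*$. In such a triple we are given the equation
\begin{equation}\label{eq}
u(t)=u_0+\int_0^tA(s,u(s))\,ds+\int_0^tB(s,u(s))\,dW(s),\qquad t\in[0,T],
\end{equation}
where $W$ is a $d_1$-dimensional Wiener process and the random operators
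$A(t,\cdot)$ and $B(t,\cdot)$ map $V$ into $V^*$ and $H^{d_1}$.

The solvability theory of \eqref{eq} for monotone operators goes back to
\cite{Pa} and \cite{KR}. Convergence of implicit and explicit schemes was
proved in \cite{GM1}, and a rate for the implicit time discretization in
\cite{GM2}. In \cite{GM3} Gy\"ongy and Millet discretize also in space,
using normal triples $V_n\hookrightarrow H_n\hookrightarrow V_n^*$ and
linear maps $\Pi_n:V\to V_n$. For the implicit Euler approximations $U_i$
on the grid $t_i=i\tau$, $\tau=T/m$, they show that the error
$e_i=\Pi_nu(t_i)-U_i$ satisfies
\[
E\max_{0\le i\le m}|e_i|_{H_n}^2+\sum_{i=1}^m\tau E\|e_i\|_{V_n}^2
\le CE|e_0|_{H_n}^2+C(\tau^{2\nu}+\varepsilon_n^2).
\]
Here $\nu$ is a H\"older exponent of the operators in time and
$\varepsilon_n$ measures consistency in space. They obtain the analogous
estimates for the space discretization alone and, under a stability
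condition, for the explicit scheme. These are Theorems 4.4, 3.1 and 5.2 of
\cite{GM3}, respectively. Each has its own proof, and each proof goes over
the energy inequality twice. Gronwall's lemma first gives the estimate with
the maximum outside the expectation, and Davis' inequality then moves the
maximum inside. For later work with the maximum outside the expectation,
see \cite{KW} on a two-step scheme, and \cite{BIK} on stability and
consistency in finite dimensions.

We give a shorter proof of all three theorems. To explain it, ignore
consistency errors and lower order terms. A suitable variable $z$ then goes
alternately through a noise step, which adds a martingale increment, and a
drift step, which lowers $|z|^2$. Let $D$ be the total loss in the drift
steps so far, and put
\[
S=(|z|^2+D)^{1/2}.
\]
Drift steps leave $S$ unchanged, and $S$ is convex in $z$. So $S$ is a
submartingale. By strong monotonicity the noise gives back, on average, at
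most a fixed fraction $\kappa<1$ of the loss, whence
$ES_m^2\le ES_0^2+\kappa ES_m^2$. The resulting bound on $ES_m^2$ controls
$D$, which contains the $V_n$-norms of the error, and by Doob's inequality
it also controls $\max|z|^2$. For the implicit scheme $z$ is the error. For
the explicit scheme it is the error advanced by one drift step. With this
choice, products of drift and noise increments never have to be estimated.

Several ingredients have precedents. Maximal inequalities for martingale
increments interlaced with linear contractions are due to Kotelenez
\cite{Ko}; see van Neerven and Veraar \cite{NV} for extensions and for
applications to time discretization. Keeping the lost norm in an extra
coordinate is a scalar version of the dilation argument of Hausenblas and
Seidler \cite{HS}. Shifting the unknown by a drift increment is a familiar
device for split-step and theta schemes \cite{HMS,MS}. The framework, and
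the three-term splitting of the consistency error in Lemma \ref{resid}, are
those of \cite{GM3}.

Theorems \ref{space}, \ref{impl} and \ref{expl} below differ from their
counterparts in \cite{GM3} in two respects. First, the stability condition
\begin{equation}\label{oldcfl}
L_1\tau\vartheta(n)+2\sqrt{L_1L_2\tau\vartheta(n)}\le q<\lambda
\end{equation}
of \cite{GM3} is relaxed to $L_1\tau\vartheta(n)\le q<\lambda$, and this
cannot be relaxed to $q=\lambda$ (Example \ref{ex1}). Second, we list the
Lipschitz constant of the diffusion among the parameters of the constant
$C_1$ in front of the initial error. It is omitted in the statements of
\cite{GM3}, but Example \ref{ex2} shows that it has to be there.

In the proofs $n$ is fixed, and $\|\cdot\|$, $|\cdot|$, $|\cdot|_*$,
$(\cdot,\cdot)$ and $\la\cdot,\cdot\ra$, without further subscripts, are
the norms of $V_n$, $H_n$, $V_n^*$, the inner product of $H_n$ and the
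duality of $V_n$ with $V_n^*$. For $G=(G_k)_{k=1}^{d_1}$ we write
$|G|^2=\sum_k|G_k|^2$, and likewise for other norms, as well as
$G\,dW=\sum_kG_k\,dW^k$ and $(x,G)\,dW=\sum_k(x,G_k)\,dW^k$. No constant
depends on $n$ or $\tau$ unless this is indicated.

\section{Conditions on the equation and two maximal inequalities}

\subsection{Conditions on equation \eqref{eq}}

The filtration $(\cF_t)$ satisfies the usual conditions, $W$ is an
$(\cF_t)$-Wiener process, and $u_0$ is $\cF_0$-measurable. The operators
are measurable for the product of the predictable $\sigma$-algebra and the
Borel $\sigma$-algebra of $V$. A \emph{solution} is an adapted continuous
$H$-valued process, with paths in $L^2(0,T;V)$, which satisfies \eqref{eq}
when tested against elements of $V$.

Fix separable Hilbert spaces $\cV\hookrightarrow\cH\hookrightarrow V$ and
constants $K,M\ge0$ and $\nu\in(0,\frac12]$.

\begin{assumption}\label{R}
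(Regularity)

\textbf{(R1)} Equation \eqref{eq} has a unique solution $u$,
$E\|u_0\|_V^2<\infty$, and $r_1:=E\int_0^T|u(t)|_{\cV}^2\,dt<\infty$.

\textbf{(R2)} For each $t$, $u(t)\in\cH$ almost surely, and
$r_2:=\sup_{t\le T}E|u(t)|_{\cH}^2<\infty$.

\textbf{(R3)} Almost surely, for all $t$, $v\in\cV$ and $w\in\cH$, we have
$A(t,v)\in V$, $B(t,w)\in V^{d_1}$ and
\[
\|A(t,v)\|_V^2\le K|v|_{\cV}^2+\xi(t),\qquad
\|B(t,w)\|_V^2\le K|w|_{\cH}^2+\eta(t),
\]
where $\xi,\eta\ge0$, $E\int_0^T\xi\,dt\le M$ and $\sup_tE\eta(t)\le M$.

\textbf{(R4)} Almost surely, for all $s,t$ and $v\in\cV$, both
$\|A(s,v)-A(t,v)\|_V^2$ and $\|B(s,v)-B(t,v)\|_V^2$ are at most
$(K|v|_{\cV}^2+\bar\eta)|t-s|^{2\nu}$, where $\bar\eta\ge0$ and
$E\bar\eta\le M$.
\end{assumption}

\subsection{The approximation spaces}

For each $n$ we have a normal triple
$V_n\hookrightarrow H_n\hookrightarrow V_n^*$ and a linear map
$\Pi_n:V\to V_n$ with $\|\Pi_nv\|\le p\|v\|_V$. Under (R1) and (R3) the
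processes
\[
\bar A(t)=\Pi_nA(t,u(t)),\qquad \bar B(t)=\Pi_nB(t,u(t))
\]
are square integrable on $[0,T]\times\Omega$ in the norm of $V_n$. Define
the continuous $H_n$-valued process
\begin{equation}\label{y}
y(t)=\Pi_nu_0+\int_0^t\bar A(s)\,ds+\int_0^t\bar B(s)\,dW(s).
\end{equation}

\begin{rk}
Almost surely, $y(t)=\Pi_nu(t)$ for all $t$ with $u(t)\in V$. Indeed, given
$\varphi\in H_n$, test \eqref{eq} against elements of $V$ which converge in
$V^*$ to the functional $(\Pi_n\,\cdot\,,\varphi)$. The initial value and
both integrands are square integrable in $V$, so along a subsequence the
right-hand sides converge to $(y(t),\varphi)$, almost surely and uniformly
in $t$. Now let $\varphi$ run through a countable dense set. Thus $y$ is
the continuous version of $\Pi_nu$.
\end{rk}

\subsection{The maximal inequalities}

The first lemma serves both space-time schemes. Recall that $t_i=iT/m$.

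\begin{lemma}\label{disc}
Let $\gamma\ge1$ and $\kappa\in(0,1)$. Let $z_i\in H_n$, $h_i\ge0$ and
$\rho_i\ge0$ be $\cF_{t_i}$-measurable, let $G$ be a predictable
$H_n^{d_1}$-valued process, and put $\zeta_i=\int_{t_{i-1}}^{t_i}G\,dW$.
Suppose that for $i=1,\dots,m$
\begin{align}
|z_i|^2+h_i&\le\gamma\big(|z_{i-1}+\zeta_i|^2+\rho_i\big),\label{drift}\\
\int_{t_{i-1}}^{t_i}|G|^2\,ds&\le\kappa h_{i-1}+\rho_i.\label{noise}
\end{align}
Then
\[
E\Big(\max_{0\le i\le m}|z_i|^2+\sum_{i=0}^mh_i\Big)
\le\frac{5\gamma^m}{1-\kappa}\,
E\Big(|z_0|^2+h_0+2\sum_{i=1}^m\rho_i\Big).
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Increasing
$h_1,\dots,h_m$ preserves \eqref{noise}, so we may also assume equality in
\eqref{drift}. By induction and the It\^o isometry, $|\zeta_i|^2$,
$|z_i|^2$ and $h_i$ are integrable. Put
\[
D_i=\sum_{j=0}^i\gamma^{-j}h_j,\qquad
S_i=\big(\gamma^{-i}|z_i|^2+D_i\big)^{1/2}.
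\]
Then
\begin{equation}\label{S}
S_i^2=\gamma^{1-i}|z_{i-1}+\zeta_i|^2+D_{i-1}+\gamma^{1-i}\rho_i .
\end{equation}
Hence $S_i$ is at least the norm of the vector
$\big(\gamma^{(1-i)/2}(z_{i-1}+\zeta_i),D_{i-1}^{1/2}\big)$ in
$H_n\times\RR$. The conditional mean of this vector given $\cF_{t_{i-1}}$
has norm $S_{i-1}$. So $S$ is a submartingale. Take expectations in
\eqref{S}, use \eqref{noise} and sum over $i$:
\[
ES_m^2\le ES_0^2+\kappa ED_{m-1}+2E\sum_{i=1}^m\rho_i .
\]
Since $D_{m-1}\le S_m^2$, the middle term can be absorbed on the left. It
remains to note that
$\max_i|z_i|^2+\sum_ih_i\le\gamma^m(\max_iS_i^2+S_m^2)$, and that
$E\max_iS_i^2\le4ES_m^2$ by Doob's inequality.
\end{proof}

For the space discretization we need the same argument in continuous time.

\begin{lemma}\label{cont}
Let $L\ge0$ and $\kappa\in(0,1)$. Let $x$ be a continuous adapted
$H_n$-valued process, and let $G$ and $h,\rho\ge0$ be progressively
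measurable, with $\int_0^T(h+\rho)\,dt<\infty$ almost surely. Suppose that
$|G|^2\le\kappa h+\rho$ and
\[
d|x|^2=\big(L|x|^2-h+\rho+|G|^2\big)\,dt+2(x,G)\,dW .
\]
Then
\[
E\Big(\sup_{t\le T}|x(t)|^2+\int_0^Th\,dt\Big)
\le\frac{5e^{LT}}{1-\kappa}\,E\Big(|x(0)|^2+2\int_0^T\rho\,dt\Big).
\]
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite. For $\delta>0$ put
$D(t)=\int_0^te^{-Ls}h\,ds$ and $S=(\delta+e^{-Lt}|x|^2+D)^{1/2}$. Then
\[
d(S^2)=e^{-Lt}(\rho+|G|^2)\,dt+dN,
\]
where $N$ is a continuous local martingale with $N(0)=0$ and
$d\la N\ra\le4S^2e^{-Lt}|G|^2\,dt$. By It\^o's formula the finite variation
part of $dS$ is
\[
\frac{e^{-Lt}(\rho+|G|^2)}{2S}\,dt-\frac{d\la N\ra}{8S^3}\ge0 .
\]
Let $T_j=T\wedge\inf\{t:S(t)+\la N\ra(t)\ge j\}$. Stopped at $T_j$, the
process $S$ is a square integrable submartingale and $N$ is a martingale.
Therefore
\[
ES^2(T_j)\le ES^2(0)+\kappa ED(T_j)+2E\int_0^T\rho\,dt .
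\]
Use $D\le S^2$ and Doob's inequality as before, and let $j\to\infty$ and
$\delta\to0$.
\end{proof}

The fraction $\kappa$ will always come from the following inequality. Given
$\Lambda\ge0$ and $\mu>0$, fix $\kappa=\kappa(\Lambda,\mu)\in(0,1)$ with
$\kappa^2\ge\Lambda/(\Lambda+\mu)$. If $|b|^2\le\Lambda\|v\|^2$, then
$|b|^2\le\kappa^2(|b|^2+\mu\|v\|^2)$, and so by convexity, for every
$\beta$,
\begin{equation}\label{frac}
|b+\beta|^2\le\frac{|b|^2}{\kappa}+\frac{|\beta|^2}{1-\kappa}
\le\kappa\big(|b|^2+\mu\|v\|^2\big)+\frac{|\beta|^2}{1-\kappa}.
\end{equation}

\section{Space discretization}

\subsection{The scheme}

The approximation $u^n$ solves
\begin{equation}\label{un}
du^n(t)=A^n(t,u^n(t))\,dt+B^n(t,u^n(t))\,dW(t),\qquad u^n(0)=u^n_0,
\end{equation}
in the $n$-th triple. Here $u_0^n$ is $H_n$-valued and $\cF_0$-measurable,
and the operators $A^n$, $B^n$ map $V_n$ into $V_n^*$, $H_n^{d_1}$ and are
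measurable in the same sense as $A$, $B$.

\begin{assumption}\label{AS}
There are constants $\lambda>0$ and $L,L_B,K_1,K_2\ge0$ such that almost
surely the following hold for all $t$ and $v,w\in V_n$.

\textbf{(S1)} Strong monotonicity:
\begin{multline*}
2\la v-w,A^n(t,v)-A^n(t,w)\ra+|B^n(t,v)-B^n(t,w)|^2\\
\le-\lambda\|v-w\|^2+L|v-w|^2 .
\end{multline*}

\textbf{(S2)} $|A^n(t,v)|_*^2\le K_1\|v\|^2+f^n(t)$ and
$|B^n(t,v)|^2\le K_2\|v\|^2+g^n(t)$, where $f^n,g^n\ge0$ and
$\sup_nE\int_0^T(f^n+g^n)\,dt<\infty$.

\textbf{(S3)} $A^n(t,\cdot)$ is hemicontinuous.

\textbf{(S4)} $|B^n(t,v)-B^n(t,w)|^2\le L_B\|v-w\|^2$.
\end{assumption}

We use two classical facts from \cite{KR}. The first is that \eqref{un} has
a unique solution under (S1)--(S3). The second is It\^o's formula in a
normal triple. It says that if $dx=f\,dt+G\,dW$ in $V_n^*$, with
$x(0)\in H_n$ and with progressively measurable $x$, $f$, $G$ whose paths
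are square integrable in $V_n$, $V_n^*$, $H_n^{d_1}$, then $x$ is
continuous in $H_n$ and
\begin{equation}\label{ito}
d|x|^2=\big(2\la x,f\ra+|G|^2\big)\,dt+2(x,G)\,dW .
\end{equation}

\subsection{The rate of convergence}

The scheme is tied to the equation as follows.

\smallskip\noindent
\textbf{Condition (Cn).} There are numbers $\varepsilon_n>0$ and processes
$\xi^n\ge0$ with $E\int_0^T\xi^n\,dt\le M$ such that almost surely, for all
$t$ and $v\in\cV$,
\begin{multline*}
|\Pi_nA(t,v)-A^n(t,\Pi_nv)|_*^2+|\Pi_nB(t,v)-B^n(t,\Pi_nv)|^2\\
\le\varepsilon_n^2\big(|v|_{\cV}^2+\xi^n(t)\big).
\end{multline*}

\begin{Th}\label{space}
Under {\rm(R1)}, {\rm(R3)}, Assumption \ref{AS} and {\rm(Cn)}, the error
$e^n=\Pi_nu-u^n$ satisfies
\[
E\sup_{t\le T}|e^n(t)|^2+E\int_0^T\|e^n(t)\|^2\,dt
\le C_1E|e^n(0)|^2+C_2(r_1+M)\varepsilon_n^2,
\]
where $C_1$ and $C_2$ depend only on $\lambda$, $L$, $L_B$ and $T$.
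\end{Th}

\begin{proof}
Write $x=e^n=y-u^n$ and
\begin{align*}
a&=A^n(t,y)-A^n(t,u^n),&\alpha&=\bar A-A^n(t,y),\\
b&=B^n(t,y)-B^n(t,u^n),&\beta&=\bar B-B^n(t,y).
\end{align*}
Then $dx=(a+\alpha)\,dt+G\,dW$ with $G=b+\beta$. Let $\mu=\lambda/2$,
$\kappa=\kappa(L_B,\mu)$ and
\[
\rho=\frac{|\alpha|_*^2}{\mu}+\frac{|\beta|^2}{1-\kappa},\qquad
h=L|x|^2+\rho-2\la x,a+\alpha\ra .
\]
By (S1) and $2\la x,\alpha\ra\le\mu\|x\|^2+\rho$ we have
$h\ge|b|^2+\mu\|x\|^2$. So $|G|^2\le\kappa h+\rho$ by (S4) and
\eqref{frac}. Formula \eqref{ito}, which applies by (S2), is now the
identity required in Lemma \ref{cont}. That lemma gives the result, because
$E\int_0^T(|\alpha|_*^2+|\beta|^2)\,dt\le(r_1+M)\varepsilon_n^2$ by (Cn).
\end{proof}

\section{Implicit space-time discretization}

\subsection{The scheme}

We set up the implicit scheme ($l=1$) and the explicit scheme ($l=0$)
together. Let $\tau=T/m$ and $J=\{l,\dots,m-1+l\}$. We are given an
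$\cF_0$-measurable $U_0\in V_n$ and operators
\[
A_j:\Omega\times V_n\to V_n^*\quad(j\in J),\qquad
B_i:\Omega\times V_n\to H_n^{d_1}\quad(0\le i<m).
\]
All of them may depend on $n$ and $\tau$, and an operator with index $i$ is
$\cF_{t_i}\otimes\mathcal B(V_n)$-measurable. For $l=1$ we put $B_m=0$. The
scheme is
\begin{equation}\label{scheme}
U_{i+1}=U_i+\tau A_{i+l}(U_{i+l})+B_i(U_i)\big(W(t_{i+1})-W(t_i)\big),
\qquad0\le i<m.
\end{equation}

\begin{assumption}\label{ST}
There are constants $\lambda>0$ and $L,L_1\ge0$ such that almost surely the
following hold for all $j\in J$, $0\le i<m$ and $v,w\in V_n$.

\textbf{(ST1)} Strong monotonicity:
\[
2\la v-w,A_j(v)-A_j(w)\ra+|B_j(v)-B_j(w)|^2\le-\lambda\|v-w\|^2+L|v-w|^2 .
\]

\textbf{(ST2)} $|A_j(v)|_*^2\le K\|v\|^2+f_j$ and
$|B_i(v)|^2\le K\|v\|^2+g_i$, where $f_j,g_i\ge0$,
$\sum_j\tau Ef_j\le M$ and $Eg_i\le M$.

\textbf{(ST3)} $|A_j(v)-A_j(w)|_*^2\le L_1\|v-w\|^2$.
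\end{assumption}

We denote by $L_2$ any constant such that
\begin{equation}\label{L2}
|B_j(v)-B_j(w)|^2\le L_2\|v-w\|^2,\qquad j\in J.
\end{equation}
By (ST1) and (ST3), $L_2=L+2\sqrt{L_1}$ will do.

\begin{rk}
For $l=1$ and $L\tau<1$ the scheme has a unique adapted $V_n$-valued
solution. The map $F(v)=v-\tau A_j(v)$ is Lipschitz, and
$\la v-w,F(v)-F(w)\ra\ge\frac12\lambda\tau\|v-w\|^2$. By the Browder--Minty
theorem \cite[Theorem 26.A]{Z}, such a map is a bijection of $V_n$ onto
$V_n^*$. The solution of $F(v)=f$ is measurable, since it is the limit as
$k\to\infty$ of the first term of a fixed dense sequence for which
$|F(v)-f|_*<1/k$.
\end{rk}

\begin{rk}\label{hilb}
We shall use
\begin{equation}\label{holder}
E\|y(t)-y(s)\|^2\le C|t-s|(r_1+r_2+M),\qquad C=C(\lambda,L,L_1,K,p).
\end{equation}
When $V_n$ is a Hilbert space, this follows from \eqref{y} and (R1)--(R3)
by the Cauchy--Schwarz inequality and the It\^o isometry.

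The general case reduces to this one, because Assumption \ref{ST} forces
$V_n$ to have an equivalent Hilbert norm (for linear operators this is well
known, cf.\ \cite{DY}). A Lipschitz map from a separable Banach space into
a reflexive one is G\^ateaux differentiable at some point
\cite[Theorem 6.42]{BL}. Let $Q$ be such a derivative of
$v\mapsto\frac L2v-A_j(v)$, for one $j$ and one $\omega$ at which (ST1) and
(ST3) hold. Then
\[
\tfrac\lambda2\|v\|^2\le\la v,Qv\ra\le\big(\tfrac L2+\sqrt{L_1}\big)\|v\|^2,
\]
so $\la v,Qv\ra^{1/2}$ is an equivalent Hilbert norm, with constants
independent of $n$.
\end{rk}

\subsection{The rate of convergence}

The consistency condition now includes the time step.

\smallskip\noindent
\textbf{Condition (Cn$\tau$).} There are $c\ge0$ and $\varepsilon_n\to0$
such that almost surely, for all $j\in J$, $0\le i<m$ and $v\in\cV$,
\begin{align*}
|\Pi_nA(t_j,v)-A_j(\Pi_nv)|_*^2
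&\le c\big(|v|_{\cV}^2+\xi_j\big)(\tau^{2\nu}+\varepsilon_n^2),\\
|\Pi_nB(t_i,v)-B_i(\Pi_nv)|^2
&\le c\big(|v|_{\cV}^2+\eta_i\big)(\tau^{2\nu}+\varepsilon_n^2),
\end{align*}
where $\xi_j,\eta_i\ge0$, $\sum_j\tau E\xi_j\le M$ and
$\sum_i\tau E\eta_i\le M$.
\smallskip

Put $y_i=\Pi_nu(t_i)$, $e_i=y_i-U_i$ and
$\Delta=(\tau^{2\nu}+\varepsilon_n^2)(r_1+r_2+M)$.

\begin{Th}\label{impl}
Let $l=1$. Suppose that Assumptions \ref{R} and \ref{ST} and
{\rm(Cn$\tau$)} hold, and that $E\|U_0\|^2\le M$. If $L\tau<1$, then
\[
E\max_{0\le i\le m}|e_i|^2+\sum_{i=1}^m\tau E\|e_i\|^2
\le C_1E|e_0|^2+C_2\Delta,
\]
where $C_1=C_1(\lambda,L,L_2,T)$ and
$C_2=C_2(\lambda,L,K,T,p,c,L_1,L_2)$.
\end{Th}

The preparation for the proof is the same for both values of $l$. Let
\[
a_j=A_j(y_j)-A_j(U_j),\qquad b_j=B_j(y_j)-B_j(U_j),\qquad j\in J,
\]
and let $b_0=0$ if $l=1$. For $s\in(t_i,t_{i+1}]$ set
\[
\alpha(s)=\bar A(s)-A_{i+l}(y_{i+l}),\quad
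G(s)=\bar B(s)-B_i(U_i),\quad\beta(s)=G(s)-b_i .
\]
With $\alpha_i=\tau^{-1}\int_{t_{i-1}}^{t_i}\alpha\,ds$ and
$\zeta_i=\int_{t_{i-1}}^{t_i}G\,dW$, subtracting \eqref{scheme} from
\eqref{y} gives
\begin{equation}\label{err}
e_i=e_{i-1}+\zeta_i+\tau(a_{i-1+l}+\alpha_i),\qquad i=1,\dots,m.
\end{equation}

\begin{lemma}\label{resid}
Let Assumptions \ref{R} and \ref{ST} and {\rm(Cn$\tau$)} hold, and let
$E\|U_0\|^2\le M$ if $l=1$. Then
$E\int_0^T(|\alpha|_*^2+|\beta|^2)\,ds\le C\Delta$, where
$C=C(\lambda,L,K,T,p,c,L_1,L_2)$.
\end{lemma}

\begin{proof}
For almost every $s\in(t_i,t_{i+1}]$, with $j=i+l$,
\begin{align*}
\alpha(s)={}&\Pi_n\big[A(s,u(s))-A(t_j,u(s))\big]
+\big[\Pi_nA(t_j,u(s))-A_j(y(s))\big]\\
&+\big[A_j(y(s))-A_j(y_j)\big].
\end{align*}
By (R4), (Cn$\tau$) and (ST3), $\frac13|\alpha(s)|_*^2$ is at most
\[
p^2\big(K|u(s)|_{\cV}^2+\bar\eta\big)\tau^{2\nu}
+c\big(|u(s)|_{\cV}^2+\xi_j\big)(\tau^{2\nu}+\varepsilon_n^2)
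+L_1\|y(s)-y_j\|^2 .
\]
If $i\in J$, then $\beta(s)=\bar B(s)-B_i(y_i)$ obeys the same bound with
$\eta_i$, $L_2$, $y_i$ in place of $\xi_j$, $L_1$, $y_j$. The only other
case is $l=1$, $i=0$. There (R2), (R3) and (ST2) give
\[
E\int_0^\tau|\beta|^2\,ds\le2\tau\big(p^2(Kr_2+M)+KM+M\big).
\]
Integrate the bounds, using \eqref{holder} and
$\tau\le\max(1,T)\,\tau^{2\nu}$.
\end{proof}

For a number $\mu>0$, to be chosen in each proof, let
$\kappa=\kappa(L_2,\mu)$ and
\[
h_j=\tau\big(|b_j|^2+\mu\|e_j\|^2\big),\qquad
\rho_i=\int_{t_{i-1}}^{t_i}
\Big(\frac{1+L\tau}{\mu}|\alpha|_*^2+\frac{|\beta|^2}{1-\kappa}\Big)ds
\]
for $j\in J$ and $1\le i\le m$, with $h_0=0$ if $l=1$. Then \eqref{noise}
holds by \eqref{frac} and \eqref{L2}, and Lemma \ref{resid} gives
$E\sum_i\rho_i\le C\Delta$, with $C$ now depending also on $\mu$. By the
inequalities of Young and Jensen,
\begin{equation}\label{young}
2\tau\la e_i,\alpha_i\ra\le\frac{\mu\tau}{1+L\tau}\|e_i\|^2+\rho_i .
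\end{equation}
So for each scheme only \eqref{drift} remains to be checked.

\begin{proof}[Proof of Theorem \ref{impl}]
Take $z_i=e_i$, $\mu=\lambda/2$ and $\chi=1-L\tau/2\in(\frac12,1]$. Put
$w_i=z_{i-1}+\zeta_i$, so that \eqref{err} reads
$e_i=w_i+\tau(a_i+\alpha_i)$. Pair this with $2e_i$ and use (ST1) and
\eqref{young}:
\[
2\chi|e_i|^2+h_i\le2(e_i,w_i)+\rho_i
\le\chi|e_i|^2+\chi^{-1}|w_i|^2+\rho_i .
\]
Hence \eqref{drift} holds with $\gamma=\chi^{-2}\le e^{2L\tau}$. Since
$\gamma^m\le e^{2LT}$, $h_0=0$ and $h_i\ge\mu\tau\|e_i\|^2$ for $i\ge1$,
Lemma \ref{disc} gives the theorem.
\end{proof}

\section{Explicit space-time discretization}

\subsection{The scheme}

Now $l=0$ in \eqref{scheme}, so Assumption \ref{ST} and (Cn$\tau$) concern
the operators with indices $0,\dots,m-1$. We suppose that $V_n$, $H_n$ and
$V_n^*$ coincide as sets and that
\[
\|v\|^2\le\vartheta(n)|v|^2\qquad\text{for all }v\in V_n .
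\]
The recursion then defines adapted $V_n$-valued random variables $U_i$.
From $|v|^2\le\|v\|\,|v|_*$ we also get $|v|^2\le\vartheta(n)|v|_*^2$.

\subsection{The rate of convergence}

The next result applies in particular under condition \eqref{oldcfl}.

\begin{Th}\label{expl}
Let $l=0$. Suppose that Assumptions \ref{R} and \ref{ST} and
{\rm(Cn$\tau$)} hold, and that
\begin{equation}\label{cfl}
L_1\tau\vartheta(n)\le q<\lambda .
\end{equation}
Then
\[
E\max_{0\le i\le m}|e_i|^2+\sum_{i=0}^m\tau E\|e_i\|^2
\le C_1E|e_0|^2+C_2\Delta,
\]
where $C_1=C_1(\lambda,q,L,L_2,T)$ and
$C_2=C_2(\lambda,q,L,K,T,p,c,L_1,L_2)$.
\end{Th}

\begin{proof}
Define $a_m$, $b_m$ and $h_m$ by the same formulas as for smaller indices,
using $A_m:=A_{m-1}$ and $B_m:=B_{m-1}$. Take
\[
z_i=e_i+\tau a_i,\qquad\mu=(\lambda-q)/2,\qquad\gamma=1+L\tau .
\]
By (ST3) and \eqref{cfl}, $|\tau a_i|^2\le q\tau\|e_i\|^2$. Expanding
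$|z_i|^2$ and using (ST1), we obtain
\begin{equation}\label{step}
|z_i|^2+h_i\le\gamma|e_i|^2-\mu\tau\|e_i\|^2,\qquad0\le i\le m .
\end{equation}
For $i\ge1$, equation \eqref{err} reads $z_{i-1}+\zeta_i=e_i-\tau\alpha_i$.
So by \eqref{young}
\[
|z_{i-1}+\zeta_i|^2\ge|e_i|^2-2\tau\la e_i,\alpha_i\ra
\ge|e_i|^2-\gamma^{-1}\mu\tau\|e_i\|^2-\rho_i .
\]
Together with \eqref{step}, this is \eqref{drift}. Apply Lemma \ref{disc},
noting that $\gamma\le\gamma^m\le e^{LT}$ and that
$|z_0|^2+h_0\le\gamma|e_0|^2$ by \eqref{step}. The theorem follows, because
$\mu\tau\|e_i\|^2\le h_i$ and
$|e_i|^2\le2|z_i|^2+2q\tau\|e_i\|^2$.
\end{proof}

\section{Examples}

Applications to wavelet and finite difference approximations of parabolic
stochastic PDEs are given in \cite[Section 6]{GM3}. Here we only justify
the two comments on the statements made in the introduction.

Let $d_1=1$, $\cV=\cH=V=H=\RR$, $A=B=0$, $u_0=0$ and $\Pi_n=0$. Let
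$V_n=H_n=\RR$, with the absolute value as the norm of $H_n$ and with
$\|v\|^2=\vartheta v^2$, where $\vartheta=\vartheta(n)\ge1$. For
$\sigma\ge0$, let all three schemes start from $\vartheta^{-1/2}$ and have
the drift and diffusion operators
\[
v\mapsto-\tfrac12(1+\sigma^2)\vartheta v,\qquad
v\mapsto\sigma\vartheta^{1/2}v .
\]
The regularity, monotonicity, growth and consistency conditions hold with
$r_1=r_2=0$, $M=1$, $\varepsilon_n=1/n$ and
\[
\lambda=1,\qquad L=0,\qquad L_1=\tfrac14(1+\sigma^2)^2,\qquad
L_2=L_B=\sigma^2 .
\]

\begin{Ex}\label{ex1}
For the explicit scheme,
\[
Ee_{i+1}^2=\big(1-\tau\vartheta(1-L_1\tau\vartheta)\big)Ee_i^2 .
\]
For large $n$ take $\tau=T/n$ and $\vartheta(n)=1/(L_1\tau)$, so that
$L_1\tau\vartheta(n)=\lambda$. Then $\sum_{i<m}\tau E\|e_i\|^2=T$, although
$E|e_0|^2$ and $\Delta$ tend to zero. Thus $q=\lambda$ cannot be allowed in
\eqref{cfl}, whatever the value of $\sigma$.
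\end{Ex}

\begin{Ex}\label{ex2}
Take $\vartheta=1$. Then $e^n(t)^2=\exp(2\sigma W(t)-2\sigma^2t-t)$ for
every $n$. Letting $n\to\infty$ in Theorem \ref{space} and using Brownian
scaling, we get
\[
C_1\ge E\sup_{t\le T}e^n(t)^2
\ge e^{-T}E\sup_{s\le4\sigma^2T}e^{W(s)-s/2}.
\]
The right-hand side tends to infinity with $\sigma$, since
$P(\sup_{s\ge0}e^{W(s)-s/2}\ge x)=1/x$ for $x\ge1$. So $C_1$ cannot be
chosen in terms of $\lambda$, $L$ and $T$ alone. Both Euler schemes for
this scalar linear equation converge in probability, uniformly on the grid,
as $\tau\to0$. By Fatou's lemma the constants $C_1$ of Theorems \ref{impl}
and \ref{expl} therefore obey the same lower bound.
\end{Ex}

\end{document}
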